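# Activated diffusion at every density of long-range connections: Positivity of the barrier exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk with quenched asymmetric transition rates on a one-dimensional lattice with additional edges of length $d$, present with probability $p_d\simeq\beta d^{-2}$. The dynamics are expected to be activated, $\ln t\sim N^{\psi(\beta)}$, but a positive lower bound on $\psi$ has been available only for $\beta<1$. We prove that, for Gamma-distributed rates of any shape, including exponential rates, the barrier exponent is positive for every $\beta>0$. The lower bound does not depend on the strength of the disorder. For these rates there is thus no transition to power-law dynamics at finite $\beta$. We also prove that the barrier exponent is at most half the resistance exponent.

## I. INTRODUCTION

In a one-dimensional random force field, a particle needs a time $t$ with $\ln t\sim N^{1/2}$ to cover a distance $N$ [1]. Similar behavior is known in strips of fixed width [2]. Long-range connections work against this trapping, since they allow the particle to bypass barriers.

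Juhász [3] studied this competition for connection probabilities $p_d\simeq\beta d^{-s}$. At the critical value $s=2$, his numerical results for $\beta\le1.5$ indicate $\ln t\sim N^{\psi(\beta)}$, with an exponent independent of the distribution of the rates. He also gave heuristic arguments for

$$
(1-\beta)/2\le\psi(\beta)\le 1/(2d_g),
$$

where $d_g$ is the graph dimension. The lower bound comes from counting cut points and is empty for $\beta\ge1$. He left open whether $\psi$ stays positive for all $\beta$ or vanishes above a finite threshold.

The homogeneous model has since become well understood. The graph dimension exists, and it diverges as $\beta\to\infty$ [4]. Ding, Fan and Huang proved that the resistance grows as $N^{\zeta}$ with $\zeta(\beta)>0$ for all $\beta$ [5,6]. Fan and Huang then determined the spectral dimension [7]. These results use reversibility, which random forces destroy on a graph with cycles. A first-order calculation shows that weak asymmetry is relevant when $\zeta>0$ and initially grows with exponent $\zeta/2$ [8]. It does not decide whether the growth continues once the asymmetry is no longer small.

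Here we answer the question of Ref. [3] for Gamma-distributed rates: the barrier exponent is positive for every $\beta$. We also replace the upper bound $1/(2d_g)$ by $\zeta/2$, which is at least as strong because $\zeta\le1/d_g$.

With Gamma rates, the jump chain is a random walk in a Dirichlet environment [9]. We use a symmetry of this environment (Lemma 1). An identity of this type, related to the Matsumoto–Yor property, is due to Perrel and Sabot [10]; we claim no novelty for the symmetry and prove the form we need. The upper bound follows Sabot's use of flows [11].

The main new step is a bound on crossings of a strip that is uniform in its width. It adapts the uniqueness argument of Aizenman, Kesten and Newman [12]. The idea that opposite crossings must meet goes back to Zerner and Merkl [13]. Our scale-by-scale treatment of the longest edges is in the spirit of Refs. [5,14].

Section II defines the model and states the result. Section III introduces effective rates. The upper bound is proved in Sec. IV and the lower bound in Sec. V. Section VI discusses what remains open.

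## II. THE MODEL

The graph $G$ has vertex set $\mathbb Z$. Neighboring sites are always connected, so $p_1=1$. Sites at distance $d\ge2$ are connected independently with probability

$$
p_d=1-\exp(-\beta d^{-2}).
$$

Each edge $\{x,y\}$ carries two rates, $w_{xy}$ and $w_{yx}$. All rates are independent, with density $w^{\alpha-1}e^{-w}/\Gamma(\alpha)$, where $\alpha>0$. Small $\alpha$ means strong disorder and large $\alpha$ weak disorder. We set $w_{xy}=0$ on absent edges and write $\Omega_x=\sum_yw_{xy}$.

The walk $x(t)$ starts at $0$ and jumps with these rates. Let $T_N$ be its exit time from $(-N,N)$. The symbols $\mathbb P$ and $\mathbb E$ refer to the graph, the rates and the walk together, and $\mathbb E_w$ averages over the rates of a fixed graph.

**Theorem.** *For every $\beta>0$ there is $\psi_0(\beta)>0$ such that the following holds for every $\alpha>0$.*

*(a) If $H_N=o(N^{\psi_0})$, then $\mathbb P(\ln T_N\le H_N)\to0$.*

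*(b) For every $\varepsilon>0$, $\mathbb P(\ln T_N\ge N^{\zeta/2+\varepsilon})\to0$, where $\zeta=\zeta(\beta)$ is the resistance exponent of Ref. [6].*

Consequently, with probability tending to one,

$$
(\ln t)^{2/\zeta-\varepsilon}\le\max_{t'\le t}|x(t')|\le(\ln t)^{1/\psi_0+\varepsilon}.
$$

Part (a) also holds for the first-passage time between antipodal sites of the $N$-site ring used in Ref. [3]. Indeed, the edges touching $(-R,R)$ on the ring and on $\mathbb Z$ can be coupled to agree with probability $1-O(R/N)$. One then chooses $R=o(N)$ with $H_N=o(R^{\psi_0})$.

We write $G_l$ for $G$ with all edges longer than $l$ removed. The expected number of removed edges at a given site is at most $2\beta/l$. Constants $C$ and $c$ depend only on $\beta$ unless indicated.

## III. EFFECTIVE TRANSITION RATES

Fix a locally finite graph on $\mathbb Z$ containing the nearest-neighbor edges. Let $A,B$ be disjoint nonempty sets, joined by finitely many edges, such that $I=\mathbb Z\setminus(A\cup B)$ is finite. Edges inside $A$ or inside $B$ are ignored.

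An *excursion from $A$* starts along an edge $(x,y)$ with $x\in A$, which has weight $w_{xy}$. It then follows the walk until it reaches $A\cup B$. This defines a finite measure on paths. A *crossing* is an excursion that ends in the opposite set.

Let $u(z)$ be the probability that the walk from $z$ reaches $B$ before $A$. The masses of crossings in the two directions are

$$
r=r(A,B)=\sum_{x\in A,\,y}w_{xy}u(y),\qquad
r'=r(B,A)=\sum_{x\in B,\,y}w_{xy}[1-u(y)].
$$

For $\kappa>0$, put $\phi=1+(\kappa-1)u$ and define

$$
(S_\kappa w)_{xy}=w_{xy}\,\phi(y)/\phi(x).
$$

Since $\phi$ is harmonic in $I$, the exit rates $\Omega_x$ for $x\in I$ are unchanged. The mass of any sequence of sites forming an excursion is therefore multiplied by $\phi(\text{end})/\phi(\text{start})$. Thus $r\mapsto\kappa r$ and $r'\mapsto r'/\kappa$, while excursions returning to $A$ keep their mass.

**Lemma 1.** *For every measurable $F\ge0$,*

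$$
\mathbb E_wF(w)=\mathbb E_w\!\left[F(S_\kappa w)\,e^{-(\kappa-1)r+(1-1/\kappa)r'}\right].\tag{1}
$$

*Proof.* In the coordinates $\ln w_{xy}$, the density is proportional to $\prod w_{xy}^\alpha\,e^{-\sum w_{xy}}$. The product is invariant under $S_\kappa$, because each edge occurs in both directions. The sum increases by $(\kappa-1)r-(1-1/\kappa)r'$. It remains to show that the Jacobian in these coordinates is one.

Ratios of $w$-harmonic functions to $\phi$ are harmonic for $S_\kappa w$, so $S_\kappa S_{\kappa'}=S_{\kappa\kappa'}$. This flow, parametrized by $\ln\kappa$, is generated by the vector field with components $u(y)-u(x)$.

Let $g(z,x)$ be the expected time spent at $x$ by the walk from $z$, killed on $A\cup B$. Differentiating the equation for $u$ gives

$$
\partial u(z)/\partial w_{xy}=g(z,x)[u(y)-u(x)].
$$

The divergence of the vector field is therefore

$$
\sum_{x\in I,\,y}w_{xy}[g(y,x)-g(x,x)][u(y)-u(x)]
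=\sum_{x,y\in I}w_{xy}\,g(y,x)[u(y)-u(x)],
$$

where we used harmonicity of $u$. The forward and backward equations give

$$
\sum_{x}g(y,x)w_{xy}=\Omega_yg(y,y)-1,\qquad
\sum_{y}w_{xy}g(y,x)=\Omega_xg(x,x)-1.
$$

The two parts of the divergence cancel, and Liouville's theorem completes the proof. ∎

For a barrier height $h\ge0$, set $\lambda=e^h-1$ and

$$
\chi_h(A,B)=1-\mathbb E_we^{-\lambda r(A,B)}.
$$

This is the probability that a Poisson family of excursions from $A$, with intensity $\lambda$, contains a crossing.

Let $Y$ be the mass of any fixed set of excursions that return to $A$, and let $\Phi\ge0$. Taking $\kappa=e^h$ and $F=\Phi(Y)e^{-\lambda r'}$ in Eq. (1) gives

$$
\mathbb E_w[\Phi(Y)e^{-\lambda r}]=\mathbb E_w[\Phi(Y)e^{-\lambda r'}].\tag{2}
$$

In particular, $\chi_h(A,B)=\chi_h(B,A)$. Since $r(A,B)$ increases when $B$ is enlarged, **$\chi_h$ is increasing in both sets**.

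Taking $F=re^{-\lambda r'}$ instead gives $d\chi_h/dh=\mathbb E_w[re^{-\lambda r'}]$, which decreases with $h$. Hence $\chi_h$ is concave in $h$. As $\chi_0=0$,

$$
\chi_{2h}\le2\chi_h.\tag{3}
$$

## IV. RANDOM WALK AND ELECTRICAL RESISTANCE

We first prove part (b). Let $O=\{x:|x|\ge N\}$, let $R(z,O)$ be the effective resistance with unit resistors on the edges, and put

$$
R_N=\max\{1,\max_{|z|<N}R(z,O)\}.
$$

Fix $z$ and take $A=\{z\}$, $B=O$. Write the unit current from $z$ to $O$ as numbers $f_{xy}\in[0,1]$ on directed edges, so that $\sum f_{xy}^2=R(z,O)$. For $0<\gamma\le\alpha/2$, the product $\Pi=\prod w_{xy}^{\gamma f_{xy}}$ is multiplied by $\kappa^\gamma$ under $S_\kappa$. Equation (1) with $F=\Pi e^{-\lambda r'}$ gives

$$
\mathbb E_w[\Pi e^{-\lambda r}]=e^{-\gamma h}\,\mathbb E_w[\Pi e^{-\lambda r'}]\le e^{-\gamma h}\,\mathbb E_w\Pi.
$$

Moreover,

$$
\mathbb E_w\Pi\;\mathbb E_w\Pi^{-1}
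=\prod\frac{\Gamma(\alpha+\gamma f_{xy})\Gamma(\alpha-\gamma f_{xy})}{\Gamma(\alpha)^2}
\le e^{C_\alpha\gamma^2R_N}.
$$

Choose $\gamma=\alpha/(2\sqrt{R_N})$. By the Cauchy–Schwarz inequality,

$$
\mathbb E_we^{-\lambda r/2}\le C'_\alpha\, e^{-\alpha h/(4\sqrt{R_N})}.
$$

Now take $h=8\alpha^{-1}\sqrt{R_N}\ln N$. A union bound shows that $r(\{z\},O)>e^{-h}$ for all $|z|<N$, except with probability $O(1/N)$.

The expected time spent at $z$ before exit is at most $1/r(\{z\},O)$. By Markov's inequality, with probability tending to one,

$$
\ln T_N\le(2+8\alpha^{-1}\sqrt{R_N})\ln N.\tag{4}
$$

It remains to bound $R_N$. References [6,7] treat the graph $G'$ with $p'_d=1-(1-d^{-2})^\beta$. Proposition 3.1 and Lemma 3.2 of Ref. [7] give

$$
\mathbb E\max_{x\in[0,n)}R'_{[0,n)}(0,x)\le Cn^\zeta,
$$

where $R'_{[0,n)}$ is the resistance in $G'$ restricted to $[0,n)$.

Since $p'_{d+1}\le p_d$, we can couple the graphs so that $\{x,y\}\in G'$ with $y\ge x+2$ implies $\{x,y-1\}\in G$. Rerouting each such edge through $y-1$ multiplies the energy of a flow by at most $2(D+1)$. Here $D$ is the largest $G'$-degree in $[-N,N]$, and $D\le\ln N$ with probability tending to one. Hence $R_N\le N^{\zeta+\varepsilon}$ with probability tending to one, and Eq. (4) proves part (b).

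## V. RANDOM WALK IN RANDOM ENVIRONMENT

We use the following crossing probabilities, each averaged over the graph:

- $a_l(n)$ is $\chi_h((-\infty,0],[n,\infty))$ in $G_l$.
- $q(n)$ is the same quantity in $G$, after deleting the edges that join the two half-lines directly.
- $\theta(n)$ and $\theta_l(n)$ are $\chi_h(\{0\},\{|x|\ge n\})$ in $G$ and $G_l$, respectively.

The functions $a_l$, $\theta$ and $\theta_l$ decrease with $n$. We display the dependence on $h$ only when needed. **All constants in Lemmas 2–5 are independent of $h$ and $\alpha$.** Throughout, $l\ge2$ is a power of two.

The aim is to show that enlarging the scale by a fixed factor reduces $q$ from $1/2$ to $1/4$. Equation (3) then allows the barrier height to be doubled.

### A. Opposite crossings of a strip

Work in $G_l$. Let $n=kl$ with an integer $k\ge12$, and put

$$
A=(-\infty,0],\qquad B=[4n,\infty),\qquad M=[n,3n].
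$$

Take Poisson families of excursions from $A$ and from $B$, both of intensity $\lambda$ and independent given the environment. Let $V$ and $V'$ be the sets of sites they visit. Let $\mathcal H$ be the event that both families contain a crossing but $V\cap V'\cap M=\emptyset$.

**Lemma 2.** $\mathbb P(\mathcal H)\le C(k^{-1/6}+l^{-2})$.

*Proof.* Run each family as one process. It waits in its source, performs an excursion, is put back in the source, and stops when its total waiting time there reaches $\lambda$. Let $\ell_x$ and $\ell'_x$ be the times the two families spend at $x\in(0,4n)$. Define

$$
m_x=1-(1+\ell_x)^{-\alpha},\qquad m'_x=1-(1+\ell'_x)^{-\alpha},
$$

with both zero outside $(0,4n)$. We bound the interaction

$$
\mathcal E=\sum_{\substack{x,y\in M\\2\le y-x\le l}}\frac{m_xm'_y}{(y-x)^{5/4}}
$$

from above and below on $\mathcal H$.

*Step 1: Upper bound.* Observe either family alone, or one followed by the other, without revealing the environment. Let $L_x$ be the time spent at $x$ so far. Call a pair $e=\{x,y\}\subset M$ *unused* until a jump occurs along it.

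The likelihood of the history factorizes over pairs. An unused pair contributes $e^{-w_{xy}L_x-w_{yx}L_y}$, whose prior mean is

$$
D_e=1-p_e+p_e(1+L_x)^{-\alpha}(1+L_y)^{-\alpha}.
$$

By Bayes' rule, a walker at $x$ makes the first jump along $e$ at rate

$$
-\partial\ln D_e/\partial L_x.\tag{5}
$$

Thus $Z_e=\mathbf 1\{e\text{ used}\}+\ln D_e$, stopped at the first use, is a compensated counting process. These martingales have no common jumps, so they are orthogonal, and $\mathbb EZ_e^2\le p_e$.

Sum over pairs in $M$ of lengths $2\le|e|\le l$, and put $Z=\sum_e|e|^{3/4}Z_e$ at the final time. Then

$$
\mathbb EZ^2\le\sum_e|e|^{3/2}p_e\le Cn\,l^{1/2}.
$$

Let $Z^{(1)}$, $Z^{(2)}$ and $Z^{(12)}$ be this sum for the first family, the second family, and both in succession.

On $\mathcal H$, a pair contributes to $Z^{(12)}-Z^{(1)}-Z^{(2)}$ only if it has one endpoint $x\in V$ and the other endpoint $y\in V'$. Such a pair is unused. Its contribution is $|e|^{3/4}$ times

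$$
\ln\frac{1-p_e+p_e(1-m_x)(1-m'_y)}{(1-p_em_x)(1-p_em'_y)}
\ge\tfrac12p_e(1-p_e)\,m_xm'_y.
$$

Since $p_e(1-p_e)\ge c|e|^{-2}$, we obtain

$$
\mathbb E[\mathcal E\,\mathbf 1_{\mathcal H}]\le Ck^{1/2}l^{3/4}.\tag{6}
$$

*Step 2: A crossing leaves weight near most points.* Fix $x\in[n+2l,3n-2l)$ and put

$$
U'(x)=\sum_{d=2}^{l}m'_{x+d}/d.
$$

We claim that, for $\varepsilon>0$,

$$
\mathbb P(\mathcal H,\ U'(x)\le\varepsilon\mid\text{first family})\le C(\varepsilon+l^{-2}).\tag{7}
$$

We may assume $\varepsilon\le1/4$. Run the second family after the first. On $\mathcal H$, it must jump from a site $\ge x+2$ to a site $\le x+1$. Its first such jump has both endpoints in $M$, so it is along an unused pair.

Stop the process at this jump, or when the running value of $U'(x)$ exceeds $\varepsilon$. In Eq. (5) we have $L_y\ge\ell'_y$. The rate of a first jump from $y$ along a pair of length at least two is therefore at most

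$$
\frac{p_e}{1-p_e}\,\frac{dm'_y}{dt}.
$$

For $y=x+d$ with $2\le d\le l$, the sum over landing sites $\le x+1$ is at most $(C/d)\,dm'_y/dt$. The only remaining starting site is $x+l+1$, which contributes at most $Cl^{-2}$ to the integrated rate.

For the nearest-neighbor pair $\{x+1,x+2\}$, the rate is at most $(1-m'_{x+2})^{-1}dm'_{x+2}/dt$, and $m'_{x+2}\le2\varepsilon\le1/2$. The total integrated rate is thus at most $C(\varepsilon+l^{-2})$, which proves Eq. (7).

Now put $\delta=\max(k^{-1/6},l^{-2})$. A *block* is an interval $[i2^j,(i+1)2^j)$ with $1\le2^j\le l$. For a block $J$, let $3J$ and $5J$ be the concentric intervals three and five times as long.

Call $x$ *supported by $V'$* if some block $J\ni x$ satisfies

$$
\sum_{y\in3J,\ 2\le y-x\le l}m'_y\ge\delta|J|^{9/8}l^{-1/8}.\tag{8}
$$

If no such block exists, summing over dyadic ranges of $d$ gives $U'(x)\le25\delta$. Hence

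$$
\mathbb P(\mathcal H,\ x\text{ not supported by }V'\mid\text{first family})\le C\delta.\tag{9}
$$

Define support by $V$ in the same way, using $m_y$ and $2\le x-y\le l$. Running the families in the opposite order gives the corresponding version of Eq. (9).

*Step 3: Lower bound.* Call a block $J$ *$V$-heavy* if

$$
m(3J):=\sum_{x\in3J}m_x\ge\delta|J|^{9/8}l^{-1/8},
$$

and define $V'$-heavy blocks likewise. A supported point lies in a heavy block of the corresponding type.

Call a heavy block $J$ *leading* if no longer heavy block of either type meets $3J$. Leading blocks are disjoint. From any heavy block, we can pass repeatedly to a longer heavy block meeting its triple, until we reach a leading block $J$. The lengths at least double at each step, so the initial block lies in $5J$.

Put $M_0=[n+6l,3n-6l)$ and $M_1=[n+3l,3n-3l)$. Then $|M_0|\ge n$. Every supported point of $M_0$ lies in $5J$ for a leading block $J\subset M_1$.

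Let $\mathcal B$ be the collection of inclusion-maximal $V$-heavy blocks contained in $M_1$. These blocks are disjoint and are determined by the first family. For $J\in\mathcal B$, let $\rho(J)$ be the fraction of $m(3J)$ carried by points not supported by $V'$. Define $\mathcal B'$ and $\rho'$ with the families exchanged. Equation (9) gives

$$
\mathbb E\Big[\mathbf 1_{\mathcal H}\Big(\sum_{J\in\mathcal B}|J|\rho(J)+\sum_{J\in\mathcal B'}|J|\rho'(J)\Big)\Big]\le C\delta n.
$$

By Eq. (9) and Markov's inequality, two properties hold on $\mathcal H$ outside an event of probability $C\delta$:

1. At least $n/2$ points of $M_0$ are supported by $V$.
2. The expression in parentheses is at most $n/20$.

By the first property, the leading blocks in $M_1$ have total length at least $n/10$. Each belongs to $\mathcal B$ or $\mathcal B'$. By the second property, one of the two types, say $V$, satisfies

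$$
\sum_{J\in\mathcal B,\ J\text{ leading}}|J|[1-\rho(J)]\ge n/40.\tag{10}
$$

The other case is symmetric.

Let $J$ occur in this sum, and let $x\in3J$ be supported by $V'$ through a block $J'$. Since $J'$ is heavy and meets $3J$, we have $|J'|\le|J|$. Equation (8) gives

$$
\sum_{2\le y-x\le l}\frac{m'_y}{(y-x)^{5/4}}
\ge(2|J'|)^{-5/4}\delta|J'|^{9/8}l^{-1/8}
\ge c\delta(l|J|)^{-1/8}.
$$

A given $x$ lies in $3J$ for at most three blocks of each length. After decreasing $c$, we may therefore sum the right-hand side over all such $J$, since the sum is geometric. Multiplying by $m_x$, summing over $x$ and using Eq. (10), we find

$$
\mathcal E\ge c\delta\sum_J(l|J|)^{-1/8}[1-\rho(J)]\,m(3J)
\ge c\delta^2n\,l^{-1/4}=c\delta^2k\,l^{3/4}.
$$

Comparison with Eq. (6) gives $\mathbb P(\mathcal H)\le C\delta+C\delta^{-2}k^{-1/2}\le C\delta$. ∎

### B. Decay of crossing probabilities in strips

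Fix a power of two $b\ge\max(2,8\beta)$.

**Lemma 3.** *For every $\eta>0$ there are powers of two $K\ge2$ and $l_0$, depending only on $\eta$ and $\beta$, such that for $l\ge l_0$,*

$$
q(l/b)\le\tfrac12\quad\Longrightarrow\quad a_l(Kl)\le\eta.
$$

*Proof.* Write $a=a_l$ and assume $l\ge2b$. An edge longer than $l$ touches $(0,l/b)$ with probability at most $2\beta/b\le1/4$. Removing these edges therefore increases $q(l/b)$ by at most $1/4$.

Independently, $G_l$ has no edge joining $(-\infty,0]$ to $[l/b,\infty)$ with probability at least

$$
\exp\Big(-\beta\sum_{d=l/b}^l\frac1d\Big)\ge(2b)^{-\beta}.
$$

Consequently,

$$
1-a(n)\ge c_0:=(2b)^{-\beta}/4\qquad(n\ge l).\tag{11}
$$

Take $n=kl$ and the two families of Sec. V A. Put $\Delta=a(n)-a(6n)$. Let $Y$ be the mass of excursions from $A$ that reach $[n,\infty)$ and return to $A$ before reaching $B$.

Move the right boundary to $B^+=[6n,\infty)$. Then $r(A,[n,\infty))\ge r(A,B^+)+Y$. By Eq. (2),

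$$
\Delta\ge\mathbb E[(1-e^{-\lambda Y})e^{-\lambda r(A,B^+)}]
=\mathbb E[(1-e^{-\lambda Y})e^{-\lambda r(B^+,A)}].
$$

We have $r(B^+,A)\le r(B^+,(-\infty,5n])$. The latter quantity is independent of $Y$, because edges have length at most $l\le n$. Equation (11) now gives

$$
\mathbb E(1-e^{-\lambda Y})\le\Delta/c_0.\tag{12}
$$

Return to the boundaries $A$ and $B$. Excursions from $A$ that visit $\{z\in M:u(z)\le1/2\}$ have mass at most $2Y$, since at least half of that mass returns to $A$. By Eq. (12), $V$ meets this set with probability at most $2\Delta/c_0$. By reflection, the same bound holds for $V'$ and $\{z\in M:u(z)\ge1/2\}$. Thus

$$
\mathbb P(V\cap V'\cap M\ne\emptyset)\le4\Delta/c_0.
$$

Next consider the events that the first family reaches $[n,\infty)$ and that the second reaches $(-\infty,3n]$. They involve disjoint sets of edges, so they are independent, and each has probability $a(n)$. Each occurs without the corresponding crossing with probability $a(n)-a(4n)\le\Delta$. Both families therefore cross with probability at least $a(n)^2-2\Delta$.

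Combining these bounds with Lemma 2,

$$
a(n)^2\le(2+4/c_0)[a(n)-a(6n)]+C(k^{-1/6}+l^{-2}).\tag{13}
$$

Choose $k_0$ and $l_0$ so that the last term is at most $\eta^2/2$ for $k\ge k_0$ and $l\ge l_0$. As long as $a(n)>\eta$, replacing $n$ by $6n$ decreases $a$ by at least $\eta^2/(4+8/c_0)$. This can happen only a bounded number of times, which proves the lemma. ∎

### C. Restoring the long edges

We first show that escape from a single site becomes unlikely.

**Lemma 4.** *For every $\eta>0$ there are integers $W'$ and $j'$, depending only on $\eta$ and $\beta$, with the following property. If $j\ge j'$ and $q(2^i)\le1/2$ for $j\le i<j+W'$, then $\theta(2^{j+W'})\le\eta$.*

*Proof.* Take $K$ from Lemma 3 with $\eta/4$ in place of $\eta$. Choose a power of two $b'\ge\max(b,16\beta/\eta)$. Suppose $l\ge l_0$ and $q(l/b)\le1/2$, and put $R=l/b'$.

Splitting the exits to the left and right and using monotonicity of $\chi_h$ gives

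$$
\theta_l(Kl)\le2a_l(Kl)\le\eta/2.
$$

Also, $\theta_l(R)\ge\theta(R)-4\beta R/l\ge\theta(R)-\eta/4$.

With probability at least $e^{-4\beta K}$, independently of $G_l$, no edge longer than $l$ touches $(-Kl,Kl)$. On every graph, the probability of reaching distance $R$ is at least that of reaching distance $Kl$. Keeping only the graphs without these long edges, we obtain

$$
\theta(R)-\theta(Kl)\ge e^{-4\beta K}[\theta_l(R)-\theta_l(Kl)]
\ge e^{-4\beta K}[\theta(R)-3\eta/4].
$$

Equivalently,

$$
\theta(Kb'R)-3\eta/4\le(1-e^{-4\beta K})[\theta(R)-3\eta/4].
$$

Iterate from $R=2^j$. Each step uses the hypothesis at the scale $l/b\in[R,Kb'R)$. After a bounded number of steps, $\theta\le\eta$. ∎

This bound shows that the endpoints of long edges are rarely useful for a crossing.

**Lemma 5.** *There are integers $W$ and $j_0$, depending only on $\beta$, with the following property. If $j\ge j_0$ and $q(2^i)\le1/2$ for $j\le i<j+W$, then $q(2^{j+W})\le1/4$.*

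*Proof.* We first show that, for $K\ge2$ and $1\le R<l$,

$$
q(Kl)\le a_l(Kl)+2\beta K\,\theta(R)+CKR/l.\tag{14}
$$

Let $A=(-\infty,0]$ and $B=[Kl,\infty)$, and delete the edges joining them directly. Let $\mathcal Z$ be the set of sites in $(0,Kl)$ incident to an edge longer than $l$. This set is independent of $G_l$, and $\mathbb E|\mathcal Z|\le2\beta K$.

Except with probability

$$
2R(2\beta/l)+2RKl(2\beta/l)^2\le CKR/l,
$$

each site of $\mathcal Z$ has exactly one such edge and lies at distance at least $R$ from $A$, from $B$, and from the other sites of $\mathcal Z$. Assume this holds.

Form $A^*$ by adding to $A$ the sites of $\mathcal Z$ whose long edge ends in $A$. Form $B^*$ by adding all other sites of $\mathcal Z$ to $B$. Every long edge now lies inside $A^*$ or inside $B^*$. By monotonicity, $\chi_h(A,B)$ is at most $\chi_h(A^*,B^*)$, and the latter can be computed in $G_l$.

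A crossing from $A^*$ to $B^*$ either goes from $A$ to $B$, starts in $\mathcal Z$, or ends in $\mathcal Z$. The first kind has probability at most $\chi_h(A,B)$ in $G_l$. For each $z\in\mathcal Z$, symmetry and monotonicity bound the probability of a crossing starting or ending at $z$ by

$$
\chi_h\big(\{z\},(A^*\cup B^*)\setminus\{z\}\big)
\le\chi_h\big(\{z\},\{|x-z|\ge R\}\big).
$$

Average over the graph and use $\theta_l(R)\le\theta(R)+4\beta R/l$. This proves Eq. (14).

Now take $K$ from Lemma 3 with $\eta=1/12$. Choose a power of two $b''\ge b$ such that the last term of Eq. (14) is at most $1/12$ when $l=b''R$. Take $W'$ from Lemma 4 with $\eta=1/(24\beta K)$, and put

$$
R=2^{j+W'},\qquad l=b''R,\qquad W=W'+\log_2(b''K).
$$

For large $j$, the hypothesis covers every scale needed in Lemmas 3 and 4. Each of the three terms in Eq. (14) is then at most $1/12$. ∎

### D. Growth of the barriers

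We can now prove part (a). Put

$$
h_j=h_*\,2^{(j-j_0)/W}.
$$

Since $q_h(n)\to0$ as $h\to0$ for fixed $n$, we can choose $h_*=h_*(\alpha,\beta)>0$ so that

$$
q_{h_j}(2^j)\le\tfrac12\tag{15}
$$

for $j_0\le j<j_0+W$.

Suppose Eq. (15) holds at the $W$ consecutive indices starting from $j$. As $q_h$ increases with $h$, the hypothesis of Lemma 5 holds at height $h_j$. Hence $q_{h_j}(2^{j+W})\le1/4$. By Eq. (3),

$$
q_{h_{j+W}}(2^{j+W})=q_{2h_j}(2^{j+W})\le\tfrac12.
$$

Equation (15) thus holds for all $j\ge j_0$.

Set $\psi_0=1/W$ and fix $\eta>0$. By Eq. (15) and Lemma 4, $\theta_{h_j}(2^{j+W'})\le\eta$ for all large $j$. It follows that there is $c_1=c_1(\eta,\alpha,\beta)>0$ such that

$$
\theta_h(N)\le\eta\qquad\text{for }h\le c_1N^{\psi_0}\text{ and large }N.
$$

Given the environment, the time spent at the origin before $T_N$ is exponential with rate $r(\{0\},\{|x|\ge N\})$. This time is at most $T_N$, so

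$$
\mathbb P(T_N\le e^h-1)\le\theta_h(N).
$$

If $H_N=o(N^{\psi_0})$, then $\limsup_N\mathbb P(\ln T_N\le H_N)\le\eta$. Since $\eta$ is arbitrary, part (a) follows. ∎

## VI. DISCUSSION

For Gamma-distributed rates, the dynamics at $s=2$ are activated for every $\beta>0$, however weak the disorder. Every subsequential limit in probability of $\ln\ln T_N/\ln N$ lies between $\psi_0(\beta)>0$ and $\zeta(\beta)/2$. The upper bound tends to zero as $\beta\to\infty$, since $\zeta\le1/d_g$ and $d_g\to\infty$ [4]. The barrier exponent therefore becomes arbitrarily small but never vanishes. In particular, the disappearance of cut points near $\beta=1$ does not end the activated regime.

The upper bound agrees with the estimates of Ref. [3]. At $\beta=1$, for example, those estimates are $\psi=0.115(10)$, $\zeta/2\approx0.13$ and $1/(2d_g)\approx0.21$.

Our lower bound is far too small to be compared with these values, and we have not proved that the limit defining $\psi$ exists. The Gamma distribution is essential to Lemma 1, so the binary and uniform distributions simulated in Ref. [3] are not covered. If the exponent is independent of the distribution, as those simulations suggest, it is positive for them as well. Proving that independence remains open.
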